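\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\gt}{\mathfrak}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf A short proof of \'Elashvili's conjecture\\
for the classical Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

To a linear function $\alpha$ on a finite-dimensional Lie algebra
$\gt q$ over a field $\KK$ one attaches its stabiliser
$\gt q_\alpha=\{\varphi\in\gt q\mid\alpha([\varphi,\gt q])=0\}$.
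The number
$$
\ind\gt q=\min_{\alpha\in\gt q^*}\dim\gt q_\alpha
$$
is called the {\it index} of $\gt q$. For centralisers in reductive
Lie algebras, it decides whether the argument shift method gives
a complete family of functions on the corresponding orbit
\cite{bol}. This is one source of interest in the following statement.

\vskip1ex
\noindent{\bf Conjecture} (\'Elashvili). {\it The centraliser of any
element of a reductive Lie algebra $\gt g$ has index $\rk\gt g$.}
\vskip1ex

The Jordan decomposition reduces the question to nilpotent elements,
and an inequality of Vinberg \cite[Cor.~1.7]{P} bounds the index from
below by the rank. For the classical algebras, the upper bound is due
to Yakimova \cite{Y1}. She computes stabilisers in a basis of the
centraliser. The hard part is the orthogonal algebra, where the
partitions are divided into three classes and two special cases, each
with its own argument. In characteristic zero, the exceptional algebras
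were checked on a computer by de~Graaf \cite{G}. Charbonnel and Moreau
\cite{CM} gave an almost general proof, in which rigid orbits need
separate treatment. Panyushev and Yakimova \cite{PY} derived another
proof in type $A$ from the completeness of Gelfand--Tsetlin systems.

The purpose of this note is to give a simpler proof of Yakimova's theorem.

\begin{main}
Let $\gt g$ be $\gt{gl}(V)$ over an arbitrary field $\KK$, or
$\gt{sp}(V)$ or $\gt{so}(V)$ over a field $\KK$ with $\ch\KK\ne2$.
Then the centraliser of every nilpotent element $e\in\gt g$ has index
$\rk\gt g$. The same holds for $\gt{sl}(V)$ if $\ch\KK$ does not
divide $\dim V$.
\end{main}

In \cite{Y1} the field has to contain at least as many elements as $e$
has Jordan blocks. We do not need this assumption: a linear function
with stabiliser of dimension $\rk\gt g$ is constructed over $\KK$
itself, however small $\KK$ is. The form defining $\gt{so}(V)$ need not
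be split.

The idea is to make Vinberg's lower bound prove the upper bound as
well. If one large Jordan block is added to a nilpotent element, the
dimension of its centraliser grows by exactly the sum of the old and
the new rank. Suppose that some linear function on the new centraliser
has trivial stabiliser in the old one. Then its full stabiliser and the
stabiliser of its restriction fit, as a direct sum, into a space of
that dimension, so neither can exceed its lower bound. Thus we never
have to compute a non-zero stabiliser, and we use neither a basis of
the centraliser nor its commutation relations. This reduction is made in
Section~1. It settles $\gt{gl}(V)$ at once (Section~2). The symplectic
and orthogonal algebras need one more induction step and are treated
together in Section~3.

Several ingredients have predecessors. Induction by splitting off the
largest Jordan block appears in \cite[Example~1]{Y1}, and that paper
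also separates blocks by means of distinct eigenvalues. The count in
Proposition~\ref{count} is akin to Panyushev's inequality between the
indices of a Lie algebra and of an ideal \cite[Thm.~1.4]{P}. The
condition that consecutive stabilisers in a chain meet trivially is
familiar from the work of Kostant and Wallach \cite{KW} on
Gelfand--Tsetlin systems, and cyclic vectors are applied to
centralisers of commuting pairs in \cite[Sect.~3]{Y2}.
Lemmas~\ref{vin} and~\ref{normal} are known. Their proofs are included
because we need them over an arbitrary field.

\section{Preliminaries}

Let $\gt g$ be one of the algebras $\gt{gl}(V)$, $\gt{sp}(V)$,
$\gt{so}(V)$, where $V=0$ is allowed. In the last two cases
$\ch\KK\ne2$, the form on $V$ is denoted by $(\ ,\ )$, and $\varphi^*$
is the adjoint of an operator $\varphi$. Thus
$\gt g=\{\varphi\mid\varphi^*=-\varphi\}$ and $\rk\gt g=[\dim V/2]$
in these cases. Define a self-dual $\gt g$-module $\VV$ by
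$$
\VV=V\oplus V^*\ \text{ for }\gt{gl}(V),\qquad
\VV=V\ \text{ for }\gt{sp}(V)\text{ and }\gt{so}(V).
$$

Fix a nilpotent element $e\in\gt g$ and let $\gt z$ be its centraliser
in $\gt g$. The trace form is non-degenerate on $\gt g$, since it is so
on $\End V$ and skew-adjoint operators are orthogonal to self-adjoint
ones. Hence each $\alpha\in\gt z^*$ can be written as
$\alpha(\varphi)=\tr(a\varphi)$ with $a\in\gt g$. We then say that $a$
{\it represents} $\alpha$. The orthogonal complement of $\gt z$ in
$\gt g$ is $[e,\gt g]$, and $\alpha([\varphi,\psi])=\tr([a,\varphi]\psi)$.
Therefore
\begin{equation}\label{stab}
\gt z_\alpha=\{\varphi\in\gt z\mid[a,\varphi]\in[e,\gt g]\}.
\end{equation}

\begin{lm}[Vinberg]\label{vin}
For every $\alpha\in\gt z^*$ we have $\dim\gt z_\alpha\ge\rk\gt g$.
\end{lm}

\begin{proof}
Over any extension of $\KK$, the centraliser of any element $x$ of
$\gt g$ has dimension at least $\rk\gt g$. Indeed, over the algebraic
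closure $x$ lies in a Borel subalgebra $\gt b$ \cite[14.25]{B}, and
$[x,\gt b]\subset[\gt b,\gt b]$ has codimension at least $\rk\gt g$
in $\gt b$.

Let $a$ represent $\alpha$. The kernel of $\ad(e+ta)$ in the free
$\KK[t]$-module $\gt g[t]$ is a direct summand, and by the above its
rank is at least $\rk\gt g$. So the constant terms of its elements form
a space of dimension at least $\rk\gt g$. If $\varphi+t\psi+\dots$ lies
in this kernel, then $[e,\varphi]=0$ and $[a,\varphi]=-[e,\psi]$.
By \eqref{stab}, $\varphi\in\gt z_\alpha$.
\end{proof}

\noindent{\bf Definition.} A pair $(\alpha,v)\in\gt z^*\times\VV$ is a
{\it free pair for} $V$ if no non-zero element of $\gt z_\alpha$
annihilates $v$.
\vskip1ex

All decompositions $V=U\oplus V'$ below are $e$-stable, and orthogonal
if $V$ carries a form. We write $\gt g_U,\gt z_U$ and
$\gt g',\gt z',\VV'$ for the objects attached to the restrictions of $e$
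to $U$ and $V'$. Operators on one summand are extended by zero to the
other, so $\gt z_U$ and $\gt z'$ are subalgebras of $\gt z$.

\begin{lm}\label{block}
Suppose that $e^d=0$ and $V=U\oplus V'$, where $U$ is a single Jordan
block of size~$d$.
\begin{itemize}
\item[(a)] We have $\dim\gt z-\dim\gt z'=\rk\gt g+\rk\gt g'$.
\item[(b)] If $(\beta,v')$ is a free pair for $V'$, then $\beta$
extends to a function $\alpha\in\gt z^*$ such that
$\gt z_\alpha\cap\gt z'=0$. Moreover, $(\alpha,v)$ is a free pair for
$V$ for a suitable $v\in\VV$.
\end{itemize}
\end{lm}

\begin{proof}
There is a decomposition of $\gt z'$-modules
$\gt z=\gt z'\oplus\gt z_U\oplus\gt m$, where $\gt m$ consists of the
elements mapping $U$ to $V'$ and $V'$ to $U$. We claim that
$\gt m\cong\VV'$. Let $w$ generate the block $U$, and let $\Hom_e$
denote the maps commuting with $e$. Since $e^dV'=0$, evaluation at $w$
is an isomorphism of $\gt z'$-modules $\Hom_e(U,V')\cong V'$. If there
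is a form, then $\gt m=\{f-f^*\mid f\in\Hom_e(U,V')\}\cong V'$.
For $\gt{gl}(V)$ we have $\gt m=\Hom_e(U,V')\oplus\Hom_e(V',U)$, and
transposition identifies the second summand with
$\Hom_e(U^*,V'^*)\cong V'^*$. The claim follows.

(a) Put $n=\dim V'$. The algebra $\gt z_U$ consists of the polynomials
in $e|_U$, or of the odd ones if there is a form. For $\gt{gl}(V)$ we get
$\dim\gt z-\dim\gt z'=d+2n=(d+n)+n$. In the other two cases
$$
\dim\gt z-\dim\gt z'=[d/2]+n=[(d+n)/2]+[n/2],
$$
where the last equality holds if $n$ is even or $d$ is odd. For
$\gt{sp}(V)$, $n$ is even. For $\gt{so}(V)$, the vector $e^{d-1}w$ is
orthogonal to $eU$ but not to $U$. Hence $(w,e^{d-1}w)\ne0$, so
$e^{d-1}$ is not skew-adjoint and $d$ is odd.

(b) As a $\gt z'$-module,
$\gt z^*\cong\gt z'^*\oplus\gt z_U^*\oplus\VV'$. The point
$\alpha=(\beta,0,v')$ has zero stabiliser in $\gt z'$, because
$(\beta,v')$ is free. Take $v=w$ if there is a form. Otherwise take
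$v=(w,\mu)$, where $\mu$ generates the Jordan block $U^*\subset V^*$.
An element of $\gt z$ annihilating $v$ vanishes on $U$ and has its
image in $V'$, so it lies in $\gt z'$. Thus $(\alpha,v)$ is free.
\end{proof}

\begin{prop}\label{count}
If a nilpotent element admits a free pair, then the index of its
centraliser equals the rank of the ambient algebra.
\end{prop}

\begin{proof}
Denote the given space by $V'$, the element by $e'\in\gt g'$, and the
free pair by $(\beta,v')$. Choose $d\ge1$ with $(e')^d=0$, even in the
symplectic case and odd in the orthogonal case. Put $U=\KK[x]/(x^d)$ and
$V=U\oplus V'$. Let $e$ act on $U$ as multiplication by $x$ and on $V'$
as $e'$. If $V'$ carries a form, define $(f,g)$ for $f,g\in U$ as the
coefficient of $x^{d-1}$ in $f(-x)g(x)$. This form is non-degenerate,
has the same symmetry as the form on $V'$, and makes $e$ skew-adjoint.

Take $\alpha\in\gt z^*$ as in Lemma~\ref{block}(b) and consider
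$$
P=\{\psi\in\gt z\mid\alpha([\gt z',\psi])=0\}.
$$
Since $\gt z_\alpha\cap\gt z'=0$, the map $\gt z'\to\gt z^*$,
$\varphi\mapsto\alpha([\varphi,\cdot\,])$, is injective. Hence
$\dim P=\dim\gt z-\dim\gt z'$. The space $P$ contains $\gt z_\alpha$
and $\gt z'_\beta$, and these two subspaces meet trivially.
By Lemma~\ref{block}(a),
$$
\dim\gt z_\alpha+\dim\gt z'_\beta\le\rk\gt g+\rk\gt g'.
$$
By Lemma~\ref{vin}, each term on the left is at least the corresponding
term on the right. So $\dim\gt z'_\beta=\rk\gt g'$, and by the same
lemma no stabiliser in $\gt z'$ is smaller.
\end{proof}

\section{General linear algebra}

\begin{thm}\label{gl}
Every nilpotent element $e\in\gt{gl}(V)$ admits a free pair.
Consequently, $\ind\gt z=\dim V$.
\end{thm}

\begin{proof}
For $V=0$ the zero pair is free. Otherwise split off a Jordan block of
maximal size and use induction and Lemma~\ref{block}(b). The index is
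given by Proposition~\ref{count}.
\end{proof}

\noindent{\bf Corollary.} {\it If $\ch\KK$ does not divide $\dim V$,
then the centraliser of $e$ in $\gt{sl}(V)$ has index $\dim V-1$.}

\begin{proof}
The algebra $\gt z$ is the direct sum of this centraliser and the
scalars.
\end{proof}

The restriction on $\ch\KK$ cannot be dropped. If it fails, then
$\gt{sl}(V)$ is not simple, and the centraliser of a regular nilpotent
element in it is commutative of dimension $\dim V$.

\section{Symplectic and orthogonal algebras}

Now let $\gt g$ be $\gt{sp}(V)$ or $\gt{so}(V)$, with $V\ne0$. Let $d$
be the size of the largest Jordan block of $e$, and put
$$
\omega(u,u')=(u,e^{d-1}u').
$$
This is a non-zero symmetric or skew-symmetric form on $V$ with kernel
$\Ker e^{d-1}$. If it is symmetric, we shall be able to split off a
single block, as in Section~2.

In the next three lemmas we assume that {\it $\omega$ is
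skew-symmetric}. This means that $d$ is odd for $\gt{sp}(V)$ and even
for $\gt{so}(V)$. Here we split off all blocks of size $d$ together,
starting from a standard normal form (cf.\ \cite[Ch.~IV]{SS}).

\begin{lm}\label{normal}
The subspace $\Ker e^{d-1}$ has a complement $W$ in $V$ such that
$(W,e^sW)=0$ for $0\le s<d-1$.
\end{lm}

\begin{proof}
Take any complement $W$; the form $\omega$ is non-degenerate on it.
Suppose that $b(u,u')=(u,e^su')$ is non-zero on $W$ for some $s<d-1$,
and choose the largest such $s$. Define $T\in\End W$ by
$\omega(u,Tu')=-\frac12b(u,u')$ and put $N=e^{d-1-s}T$. The form $b$ is
symmetric or skew-symmetric on $V$, so for $u,u'\in W$
$$
b(u,Nu')=b(Nu,u')=-\tfrac12b(u,u'),\qquad b(Nu,Nu')=0.
$$
Thus $b$ vanishes on $(1+N)W$. For $r>s$ we have $e^rN=0$. Hence
$(1+N)W$ is again a complement, and applying $1+N$ does not change the
values $(u,e^ru')$ with $r>s$. Replace $W$ by $(1+N)W$ and repeat.
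\end{proof}

Put $U=W\oplus eW\oplus\dots\oplus e^{d-1}W$. For $u,u'\in W$ we have
\begin{equation}\label{form}
(e^iu,e^ju')=(-1)^i\,\delta_{i+j,\,d-1}\,\omega(u,u').
\end{equation}
So $U$ is non-degenerate, and $V=U\oplus V'$ with $V'=U^\perp$. Since
$e^{d-1}V=e^{d-1}W\subset U$, we have $e^{d-1}V'=0$.

\begin{lm}\label{D}
There are a vector $p\in U$ and an invertible operator $D$ on $U$, with
$[D,e]=0$ and $D^*=(-1)^dD$, such that no non-zero element of $\gt z_U$
commutes with $D$ and annihilates $p$.
\end{lm}

\begin{proof}
Each operator on $W$ extends uniquely to an operator on $U$ commuting
with $e$. By \eqref{form}, adjoints with respect to $\omega$ extend to
adjoints. Choose a symplectic basis $p_1,\dots,p_m,q_1,\dots,q_m$ of
$W$, with $\omega(p_i,q_j)=\delta_{ij}$, and set $p_{m+1}=q_0=0$.
Define $B$ by $Bp_i=p_i+p_{i+1}$ and $Bq_i=0$. Let $E$ send $p_m$ to
$q_m$ and the other basis vectors to zero. Then $B^*p_i=0$,
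$B^*q_i=q_i+q_{i-1}$ and $E^*=-E$. Take $p=p_1$ and
$$
D=B-B^*+E\ \text{ for }\gt{sp}(V),\qquad
D=B+B^*+eE\ \text{ for }\gt{so}(V).
$$
Then $D^*=(-1)^dD$. With respect to $p_1,\dots,p_m,q_m,\dots,q_1$, the
matrix of $D$ over $\KK[e]$ is triangular with diagonal entries $\pm1$,
so $D$ is invertible.

Let $\varphi\in\gt z_U$ commute with $D$ and annihilate $p_1$. Its
kernel in $U$ is stable under $e$ and $D$, so it contains
$p_2,\dots,p_m$. In the symplectic case it then contains
$q_m,\dots,q_1$, and $\varphi=0$.

In the orthogonal case the kernel contains $eq_m,\dots,eq_1$. Hence
$U=\Ker\varphi+Q$, where $Q=\langle q_1,\dots,q_m\rangle=\KK[D]q_m$.
The operators $\varphi D^r$ lie in $\gt{so}(U)$, so
$$
(\varphi D^iq_m,D^jq_m)=(\varphi D^{i+j}q_m,q_m)=0.
$$
Thus the skew-symmetric form $(\varphi u,u')$, whose kernel is
$\Ker\varphi$, vanishes on $Q$. Therefore it vanishes on $U$, and
$\varphi=0$.
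\end{proof}

To pass from $D$ to a linear function, we use the familiar averaging
operator for modules over the Frobenius algebra $\KK[x]/(x^d)$:
$$
S(a)=\sum_{i=0}^{d-1}e^i\,a\,e^{d-1-i},\qquad a\in\End V.
$$

\begin{lm}\label{S}
{\rm(a)} If $a\in\gt g$ represents $\alpha\in\gt z^*$, then $S(a)$
commutes with $e$ and with every element of $\gt z_\alpha$.

{\rm(b)} There is $a_U\in\gt g_U$ with $S(a_U)=D$.
\end{lm}

\begin{proof}
(a) For any $y\in\End V$, telescoping gives
$[e,S(y)]=S([e,y])=[e^d,y]=0$. If $\varphi\in\gt z_\alpha$, then
$[S(a),\varphi]=S([a,\varphi])\in S([e,\gt g])=0$ by \eqref{stab}.

(b) Let $c\in\End U$ send $e^{d-1}u$ to $u$ for $u\in W$ and vanish on
$e^sW$ for $s<d-1$. Then $S(c)$ is the identity on $U$, so $S(cD)=D$.
Also $S((cD)^*)=(-1)^{d-1}S(cD)^*=-D$. Take
$a_U=\frac12\bigl(cD-(cD)^*\bigr)$.
\end{proof}

\begin{thm}\label{spso}
Every nilpotent element $e$ of $\gt{sp}(V)$ or $\gt{so}(V)$ admits a
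free pair. Consequently, $\ind\gt z=[\dim V/2]$.
\end{thm}

\begin{proof}
By Proposition~\ref{count} it is enough to find a free pair. We use
induction on $\dim V$, the case $V=0$ being trivial.

Suppose that $\omega$ is symmetric. Choose $w$ with $\omega(w,w)\ne0$.
The products $(e^iw,e^jw)$ are zero for $i+j\ge d$ and non-zero for
$i+j=d-1$. So $\KK[e]w$ is a non-degenerate Jordan block of size $d$.
Its orthogonal complement has a free pair by induction, and
Lemma~\ref{block}(b) gives one for $V$.

Suppose that $\omega$ is skew-symmetric, and let $V=U\oplus V'$, $p$,
$D$ and $a_U$ be as above. By induction there is a free pair
$(\beta,v')$ for $V'$. Let $a'\in\gt g'$ represent $\beta$, and let
$\alpha\in\gt z^*$ be the function represented by $a=a_U+a'$. We show
that $(\alpha,p+v')$ is free.

On $U$ the operator $S(a)$ equals $D$, so it is invertible there. On
$V'$ it is nilpotent, because it commutes with $e$ and, as
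$e^{d-1}V'=0$, maps $V'$ into $eV'$. Thus $U$ and $V'$ are the image
and the kernel of a high power of $S(a)$. By Lemma~\ref{S}(a), each
$\varphi\in\gt z_\alpha$ preserves both of them. So
$\varphi=\varphi_U+\varphi'$, where $\varphi_U\in\gt z_U$ commutes with
$D$ and $\varphi'\in\gt z'$. Moreover $\varphi'\in\gt z'_\beta$, since
$\beta([\varphi',\gt z'])=\alpha([\varphi,\gt z'])=0$.

If $\varphi(p+v')=0$, then $\varphi_Up=0$ and $\varphi'v'=0$. Hence
$\varphi_U=0$ by Lemma~\ref{D}, and $\varphi'=0$ because $(\beta,v')$
is free.
\end{proof}

Theorem~\ref{gl}, its corollary and Theorem~\ref{spso} together give
the Main Theorem.

\end{document}
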